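\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\pdl}{\mathrm{PDL}}
\newcommand{\wcl}{\mathrm{WCL}}
\newcommand{\mso}{\mathrm{MSO}}
\newcommand{\wmso}{\mathrm{WMSO}}
\newcommand{\fotc}{\mathrm{FO(TC)}}
\newcommand{\fotco}{\mathrm{FO(TC^1)}}
\newcommand{\muml}{\mu\mathrm{ML}}
\newcommand{\muc}{\mu_c\mathrm{ML}}
\newcommand{\bis}{\underline{\leftrightarrow}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\rt}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
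\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newenvironment{pfclaim}
 {\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\blacktriangleleft$}}
 {\end{proof}}

\title{Characterization and separation theorems\\ for $\pdl$ and $\fotc$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove three groups of results on Propositional Dynamic Logic.
\begin{enumerate}[(1),itemsep=0pt]
\item \emph{Expressiveness modulo bisimilarity}: a bisimulation-invariant property is definable in $\pdl$ if and only if it is definable both in weak $\mso$ and in transitive-closure logic of arbitrary arity. The case of arity one gives $\pdl\equiv\fotco/\bis$, which Carreiro announced in 2015 and withdrew because of a gap.
\item \emph{Separation and decidability}: if a bisimulation-invariant formula of $\fotc$ separates two formulas of the continuous $\mu$-calculus, then so does a formula of $\pdl$. For that calculus, $\pdl$-separability and $\pdl$-definability are decidable.
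\item \emph{Finite models and trees}: the characterization fails over finite models, and on trees $\fotco$ is not included in weak chain logic.
\end{enumerate}

\noindent\textbf{Keywords:} Propositional Dynamic Logic, transitive closure, weak monadic second-order logic, bisimulation invariance, separation, pathwidth.
\end{abstract}

\tableofcontents

\section{Introduction}

This article compares Propositional Dynamic Logic ($\pdl$) with $\fotc$, the extension of first-order logic by reflexive-transitive closures of definable relations on $n$-tuples. The fragment with $n=1$ is denoted by $\fotco$. It is the natural target of the standard translation of $\pdl$. The results fall into three parts, which we discuss in turn.

\paragraph{Expressiveness modulo bisimilarity.}
We write $L/\bis$ for the bisimulation-invariant fragment of a logic $L$. For first-order logic this fragment is basic modal logic~\cite{vB76}, and for monadic second-order logic ($\mso$) it is the modal $\mu$-calculus $\muml$~\cite{JW96}. For weak $\mso$ ($\wmso$), which quantifies over finite sets, Carreiro, Facchini, Venema and Zanasi obtained the \emph{continuous} $\mu$-calculus $\muc$.

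\begin{fact}[\cite{CFVZ20}]\label{f:wmso}
Over all models with one accessibility relation, $\wmso/\bis$ is effectively equivalent to $\muc$.
\end{fact}

The search for a theorem of this kind for $\pdl$ goes back at least to Hollenberg~\cite{Hol98}. Carreiro~\cite{Car15a,Car15b} proved one for weak chain logic ($\wcl$), which quantifies over subsets of finite paths, namely $\pdl\equiv\wcl/\bis$. The manuscript~\cite{Car15a} also states that $\pdl\equiv\fotco/\bis$, by way of a translation from $\fotco$ to $\wcl$ on trees. A warning added by its author explains that this translation has a gap and that the statement does not follow. As far as we know, the question has been open since.

Our main theorem answers it, and applies to transitive closures of every arity.

\begin{theorem}\label{t:main}
A bisimulation-invariant property is definable in $\pdl$ if and only if it is definable both in $\fotc$ and in $\wmso$.
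\end{theorem}

Neither logic can be left out. A standard example of an invariant $\wmso$-property outside $\pdl$ is $\mu X.\,p\lor(\langle 1\rangle X\land\langle 2\rangle X)$. Arity two defines the invariant but non-regular property ``some path labelled $1^m2^m$ leads to $p$''. At arity one, definability in $\wmso$ is automatic, and we obtain the following.

\begin{theorem}\label{t:tc1}
$\pdl\equiv\fotco/\bis$ over all models. More precisely, there is a computable map $\varphi\mapsto\varphi^\circ$ from $\fotco$ to $\pdl$ such that $\varphi\equiv\varphi^\circ$ iff $\varphi$ is bisimulation-invariant.
\end{theorem}

\paragraph{Separation and decidability.}
A formula \emph{separates} $\chi_0$ from $\chi_1$ if it holds in all pointed models of $\chi_0$ and in none of $\chi_1$. Theorem~\ref{t:main} comes from the case $\chi_1=\lnot\chi_0$ of a stronger result.

\begin{theorem}\label{t:sep}
Let $\chi_0,\chi_1\in\muc$.
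\begin{enumerate}[(i),itemsep=0pt]
\item If a bisimulation-invariant formula of $\fotc$ separates $\chi_0$ from $\chi_1$, then so does a formula of $\pdl$.
\item It is decidable whether a separator in $\pdl$ exists. In particular, it is decidable whether a formula of $\muc$ is equivalent to a formula of $\pdl$.
\end{enumerate}
\end{theorem}

The separator assumed in (i) need not be definable in $\mso$. Deciding $\pdl$-definability inside $\muml$ is listed as a major open problem in~\cite{Car15a}. Part~(ii) solves it for $\muc$, but not for the whole of $\muml$.

The closest earlier result that we know is due to Lutz and Sabellek~\cite{LS22}. They characterize by bounded pathwidth, and decide, rewritability into linear Datalog for queries based on the description logic $\mathcal{EL}$. Their atomic queries correspond to negation-free formulas of $\muc$. Here negation may be nested freely between the recursions, both in the given formulas and in the separator.

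\paragraph{Finite models and trees.}
The theorem of~\cite{JW96} is now known to hold over finite models~\cite{CDK25}, and~\cite{Car15a} asks for finite versions of the results on $\pdl$. For $\fotco$ there is an easy obstacle: on finite models the existence of a reachable cycle is bisimulation-invariant (cf.~\cite{CDK25}). We show that there is also an obstacle unrelated to infinite paths.

\begin{theorem}\label{t:fin}
There is a formula $\gamma(x)\in\fotco$ such that
\begin{enumerate}[(i),itemsep=0pt]
\item $\gamma$ is bisimulation-invariant over finite models;
\item no formula of $\pdl$ is equivalent to $\gamma$ over finite trees;
\item no formula of $\wcl$ is equivalent to $\gamma$ over all trees.
\end{enumerate}
\end{theorem}

By (iii), the missing translation of~\cite{Car15a} does not exist. Our proof of Theorem~\ref{t:sep} therefore works with models that are far from being trees. Formulas of $\muc$ are evaluated by finitely many \emph{types}, each certified by finite trees (Section~\ref{s:prel}). An elimination procedure approximates the types in $\pdl$, and leaves some sets of types unresolved (Section~\ref{s:pdl}). For these types, a certificate can be exchanged for a structure that a given formula of $\fotc$ cannot distinguish from it, and that is compatible with every type in the set (Section~\ref{s:pat}). Exchanging all certificates at once makes points of different types bisimilar (Section~\ref{s:bis}).

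\section{Preliminaries}\label{s:prel}

\subsection{Models and trees}

We fix finite sets $\mathsf P$ of letters and $\mathsf D\neq\varnothing$ of actions. A \emph{model} $\M$ is a set with a relation $\to_\ell$ for each $\ell\in\mathsf D$ and a colour $\kappa(s)\subseteq\mathsf P$ for each point $s$. \emph{Homomorphisms} of models preserve edges and keep colours unchanged. Bisimulations are defined as usual. Unless stated otherwise, invariance and equivalence refer to all pointed models.

In a \emph{tree} every edge carries exactly one action. The root is denoted by $\rt$. A \emph{subtree at $w$} is a set of descendants of $w$ that contains $w$ and the parent of each of its other members.

A finite tree has \emph{rank at most $r$} if one can mark some nodes so that every node has at most one unmarked child and every branch has at most $r$ marked nodes. This is the Strahler number, normalized so that the trees of rank $0$ are the paths.

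\begin{lemma}\label{l:rank}
\begin{enumerate}[(a),itemsep=0pt]
\item A tree of rank $\le r+1$ has a path from the root such that all trees hanging off this path have rank $\le r$.
\item Attaching trees of rank $\le r'$ as new children of nodes of a tree of rank $\le r$ gives a tree of rank $\le r+r'+1$.
\item A union of $m\geq1$ subtrees at the same node, each of rank $\le r$, has rank $<m(r+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), follow unmarked children as long as possible. For (b), mark the roots of the attached trees. For (c), let $i(w)$ be the least index of a subtree containing $w$. It never decreases along a branch. Mark $w$ if it is marked in subtree $i(w)$, or if $i(w)$ differs from the index of its parent. A branch gets at most $mr+m-1$ marks, and all unmarked children of $w$ are unmarked in subtree $i(w)$.
\end{proof}

\subsection{The logics}

$\pdl$ is taken with arbitrary tests, so its programs are the regular expressions over actions and tests $\psi?$.

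The logic $\fotc$ adds to first-order logic with equality the formulas $[\mathsf{TC}_{\bar x,\bar y}.\psi](\bar u,\bar v)$, where the four tuples have a common length, the \emph{arity}. Such a formula states that $(\bar u,\bar v)$ is in the reflexive-transitive closure of the relation defined by $\psi(\bar x,\bar y)$. The formula $\psi$ may have further free variables. Properties of pointed models are defined by formulas with one free variable.

The standard translation embeds $\pdl$ in $\fotco$. In turn $\fotco$ embeds in $\wmso$: there is a $\psi$-path from $u$ to $v$ iff there is a finite set $Z$ containing both such that every subset of $Z$ which contains $u$ and is closed under $\psi$-steps inside $Z$ contains $v$.

The formulas of $\muc$ are built from letters and fixpoint variables with $\lnot,\lor,\land,\langle\ell\rangle$ and $\mu$, subject to the restriction that no negation stands between a binder and an occurrence of its variable. Both $\pdl$ and $\muc$ translate effectively into $\muml$, where satisfiability is decidable~\cite{SE89}.

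\subsection{Rule systems, types and witnesses}

It is convenient to present $\muc$ in the style of stratified Datalog. A \emph{rule system} has finitely many unary predicates, each with a positive integer \emph{level}. Letters have level $0$. There are finitely many rules, of the forms
\[
X\leftarrow Y_1\land\dots\land Y_m\land\lnot Z_1\land\dots\land\lnot Z_n
\qquad\text{and}\qquad X\leftarrow\langle\ell\rangle Y .
\]
Here $X,Y$ are predicates, and the $Y_i,Z_i$ are predicates or letters. The levels of $Y$ and of the $Y_i$ are at most that of $X$, and the levels of the $Z_i$ are smaller. In a model the predicates are interpreted level by level, as the least sets closed under the rules. By Beki\'c's principle, every predicate is effectively definable in $\muc$.

\begin{lemma}\label{l:rules}
From a formula $\varphi$ of $\muc$ or $\wmso$ one can compute a rule system and a predicate which, if $\varphi$ is bisimulation-invariant, defines the same property as $\varphi$.
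\end{lemma}
\begin{proof}
For $\muc$, take a predicate for each occurrence of a subformula, and identify each variable with its binder. The restriction on negation allows us to assign levels. For $\wmso$ with one action, apply Fact~\ref{f:wmso} first.

For several actions, take fresh letters $p_\ell$. A one-action model $\K$ gives a model $\K^\bullet$ in which $s\to_\ell t$ iff $s\to t$ and $p_\ell\in\kappa(t)$. This operation preserves bisimilarity. So if $\varphi$ is invariant, ``$\K^\bullet\models\varphi(s)$'' is an invariant $\wmso$-property, and we get a rule system for it. Given $\M$, let $\K$ have points $(s,\ell)\in\M\times\mathsf D$ of colour $\kappa(s)\cup\{p_\ell\}$, with $(s,\ell)\to(t,\ell')$ iff $s\to_{\ell'}t$. Then $(\K^\bullet,(s,\ell))$ is bisimilar to $(\M,s)$. We simulate the system in $\M$ with predicates $X^\ell$, meaning that $X$ holds at $(s,\ell)$. Rules of the first form are copied for each $\ell$, with the fresh letters evaluated accordingly. A rule $X\leftarrow\Diamond Y$ becomes the rules $X^\ell\leftarrow\langle\ell'\rangle Y^{\ell'}$.
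\end{proof}

Fix a rule system. A \emph{state} is a set of letters and predicates closed under the rules of the first form. The set $A$ of states carries a finite model $\A$. The colour of $a$ is $a\cap\mathsf P$, and $a\to_\ell b$ holds iff $X\in a$ for every rule $X\leftarrow\langle\ell\rangle Y$ with $Y\in b$. The \emph{type} $\tp(s)$ of a point is the set of letters and predicates true at it. Thus $\tp:\M\to\A$ is a homomorphism.

\begin{definition}
A \emph{witness} for $a\in A$ is a finite tree $W$ with a homomorphism $\lambda:W\to\A$ such that $\lambda(\rt)=a$ and every predicate in $a$ can be derived at $\rt$ by applying the rules in $W$. In these derivations a letter $p$ is available at $w$ iff $p\in\lambda(w)$, and a premise $\lnot Z$ is available iff $Z\notin\lambda(w)$.
\end{definition}

\begin{lemma}\label{l:types}
A homomorphism $\rho:\M\to\A$ equals $\tp$ iff for every point $s$ there are a witness $(W,\lambda)$ for $\rho(s)$ and a homomorphism $h:W\to\M$ with $h(\rt)=s$ and $\rho\circ h=\lambda$.
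\end{lemma}
\begin{proof}
\fbox{$\Rightarrow$} Each predicate true at $s$ has a finite derivation from true letters and true negated premises. Unfold these derivations into a tree, with a fresh child for each use of a modal rule.

\noindent\fbox{$\Leftarrow$} Suppose that $\rho$ and $\tp$ agree below level $j$. The sets $\{s\mid X\in\rho(s)\}$ for $X$ of level $j$ are closed under the rules, so they contain the true interpretations. Conversely, let $X\in\rho(s)$ have level $j$. Its derivation in $W$ uses negated premises of lower levels only, so $h$ maps it to a correct derivation at $s$.
\end{proof}

This is the property underlying filtration for $\muc$, for which see~\cite{RV21}.

\section{Approximating types in PDL}\label{s:pdl}

In this section we approximate the types by formulas of $\pdl$, and describe the sets of types that the approximation does not resolve.

A \emph{list} is a nonempty set of states of the same colour. Suppose that each node $w$ of a tree has a list $L(w)$. A \emph{lift} of a subtree $U$ is an edge-preserving map $\rho:U\to\A$ with $\rho(w)\in L(w)$ for all $w$.

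\begin{definition}\label{d:closed}
A family $\F$ of lists is \emph{$r$-closed} if for all $B\in\F$ and $a\in B$ there are a witness $(W,\lambda)$ for $a$ and a map $L:W\to\F$ such that
\begin{description}[itemsep=0pt]
\item[(lists)] $L(\rt)=B$, and $\lambda(w)\in L(w)$ for all $w$;
\item[(lifts)] for every $b\in B$, every subtree at $\rt$ of rank $\le r$ has a lift sending $\rt$ to $b$.
\end{description}
\end{definition}

An \emph{approximation} is a family $\theta=(\theta_a)_{a\in A}$ of $\pdl$-formulas such that $\theta_a$ holds at every point of type $a$, and only at points with the colour of $a$. Let $\F(\theta)$ consist of the nonempty $B\subseteq A$ for which $\bigwedge_{b\in B}\theta_b$ is satisfiable. These sets are lists.

\begin{theorem}\label{t:elim}
Given a rule system and $r$, one can compute an approximation $\theta$ such that $\F(\theta)$ is $r$-closed.
\end{theorem}
\begin{proof}
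For an approximation $\theta$ we define approximations $\theta^0=\theta,\theta^1,\dots$ as follows. The formula $\theta^{j+1}_b$ holds at $s$ iff for every finite path $s=s_0\to_{\ell_1}\dots\to_{\ell_m}s_m$ there is a path $b=b_0\to_{\ell_1}\dots\to_{\ell_m}b_m$ in $\A$ with $s_i\models\theta^j_{b_i}$ for all $i$.

To express this in $\pdl$, for $C\subseteq A$ let $\delta_C$ say that $C$ is exactly the set of those $c$ for which $\theta^j_c$ holds. Consider the words $\delta_{C_0}?\,\ell_1\,\delta_{C_1}?\cdots\ell_m\,\delta_{C_m}?$ for which $\A$ has no path from $b$ with these actions and with $b_i\in C_i$ for all $i$. They form a regular language. If $e$ is a regular expression for it, we can take $\theta_b^{j+1}:=[e]\bot$. The case $m=0$ shows that $\theta^{j+1}_b$ implies $\theta^j_b$. The choice $b_i=\tp(s_i)$ shows that $\theta^{j+1}$ is an approximation.

\setcounter{claim}{0}
\begin{claim}
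Let $U$ be a tree of rank $\le r$ and $h:U\to\M$ a homomorphism with $h(\rt)\models\theta_b^{2r+1}$. Then there is an edge-preserving $\rho:U\to\A$ with $\rho(\rt)=b$ and $h(w)\models\theta_{\rho(w)}$ for all $w$.
\end{claim}
\begin{pfclaim}
We use induction on $r$. For $r=0$ this is the definition of $\theta^1$. For $r>0$, take the path of Lemma~\ref{l:rank}(a), and define $\rho$ on it so that $h(w)\models\theta^{2r}_{\rho(w)}$. If an edge $w\to_\ell z$ leaves the path, then applying $\theta^{2r}_{\rho(w)}$ to this edge gives a state $c$ with $\rho(w)\to_\ell c$ and $h(z)\models\theta_c^{2r-1}$. Apply the induction hypothesis below $z$.
\end{pfclaim}

Start with the approximation that only tests colours. Suppose that there are $B\in\F(\theta)$ and $a\in B$ such that no point of type $a$ satisfies
\[
\zeta_B:=\bigwedge_{b\in B}\theta_b^{2r+1}.
\]
Then replace $\theta$ by $\theta^{2r+1}$, and add the conjunct $\lnot\zeta_B$ to the formula for $a$. The result is an approximation whose family is contained in $\F(\theta)\setminus\{B\}$. So this step can be repeated at most $2^{|A|}$ times. Each test involved is a satisfiability test in $\muml$.

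Let $\theta$ be the final approximation, $B\in\F(\theta)$ and $a\in B$. Some point $s$ of type $a$ in some model $\M$ satisfies $\zeta_B$. Lemma~\ref{l:types} gives a witness $(W,\lambda)$ for $a$ and $h:W\to\M$ with $h(\rt)=s$ and $\lambda=\tp\circ h$. Put $L(\rt):=B$, and $L(w):=\{c\mid h(w)\models\theta_c\}$ for $w\neq\rt$. These sets belong to $\F(\theta)$ and satisfy \textbf{(lists)}. The claim gives \textbf{(lifts)}.
\end{proof}

\paragraph{Historical remarks and related results.}
Type elimination is due to Pratt~\cite{Pra79}. Its use for extracting separating formulas is explained, for basic modal logic, in~\cite{BtCI25}. Tracking sets of types, instead of pairs, follows the use of pointlike sets in separation problems for words; see~\cite{PZ16}.

\section{Patterns of bounded width}\label{s:pat}

In this section a \emph{structure} is a set with relations $\to_\ell$, in which every element has exactly one \emph{sort} from a fixed finite set. Homomorphisms of structures preserve edges and sorts.

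A \emph{path decomposition} of a finite structure is a sequence of subsets, called bags, such that each element occurs in a nonempty interval of bags and the ends of each edge share a bag. The \emph{width} of the structure is the least possible size of a largest bag, that is, its pathwidth plus one. The empty structure has width $0$.

\begin{definition}
A \emph{pattern} $(C,\bar c)$ is a finite structure with a tuple of its elements, possibly with repetitions. Its width is the width of the structure obtained by deleting $\bar c$. A pair $(G,\bar g)$ \emph{satisfies} the pattern if some homomorphism $C\to G$ sends $\bar c$ to $\bar g$. We write $(G,\bar g)\equiv_k(H,\bar g')$ if both satisfy the same patterns of width $\le k$.
\end{definition}

Already $\equiv_0$ implies that $\bar g\mapsto\bar g'$ is a partial isomorphism. The relation $\equiv_k$ is preserved when positions are dropped, permuted or repeated in the same way on both sides.

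\subsection{Pure extensions}

An extension $G\subseteq G'$ is \emph{pure} if every tuple of $G$ satisfies the same patterns, of any width, in $G$ and in $G'$. Equivalently, every finite substructure of $G'$ has a homomorphism to $G$ that fixes the elements of $G$. We show that in suitable pure extensions the relations $\equiv_k$ have a back-and-forth property for sequences of arbitrary length.

\begin{theorem}\label{t:pure}
Any two finite structures $G,H$ have countable pure extensions $G^*,H^*$, which retract onto $G,H$, with the following property. Let $(G^*,\bar g)\equiv_{k+2n}(H^*,\bar g')$, and let $\bar c_0,\dots,\bar c_t$, with $t\ge1$, be tuples of length $\le n$ in $G^*$. Then there are tuples $\bar d_0,\dots,\bar d_t$ of the same lengths in $H^*$ such that
\[
(G^*,\bar g\,\bar c_i\bar c_{i+1})\equiv_k(H^*,\bar g'\bar d_i\bar d_{i+1})\qquad\text{for all } i<t.
\]
The same holds with $G^*$ and $H^*$ interchanged.
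\end{theorem}

The next lemma meets one such requirement.

\begin{lemma}\label{l:step}
Let $G,H$ be countable, let $(G,\bar g)\equiv_{k+2n}(H,\bar g')$, and let $\bar c_0,\dots,\bar c_t$, with $t\ge1$, be tuples of length $\le n$ in $G$. Then some countable pure extension $H'$ of $H$ has tuples $\bar d_i$ of the same lengths with $(G,\bar g\,\bar c_i\bar c_{i+1})\equiv_k(H',\bar g'\bar d_i\bar d_{i+1})$ for all $i<t$.
\end{lemma}
\begin{proof}
We build a structure $\Pi$, whose intersection with $H$ consists of the entries of $\bar g'$, together with a homomorphism $\tau:\Pi\to G$. Start with the substructure of $H$ on $\bar g'$, and put $\tau(\bar g')=\bar g$.

For each $v\in G$ outside $\bar g$, and each maximal nonempty interval $J$ of indices $i$ such that $v$ occurs in $\bar c_i$, add a \emph{spine element} $(v,J)$ of the sort of $v$, with $\tau(v,J)=v$. Obtain $\bar d_i$ from $\bar c_i$ by replacing entries of $\bar g$ by the corresponding entries of $\bar g'$, and every other entry $v$ by the $(v,J)$ with $i\in J$. The tuples $\bar g\,\bar c_i\bar c_{i+1}$ and $\bar g'\bar d_i\bar d_{i+1}$ satisfy the same equalities.

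Next, for each $i<t$ and each pattern of width $\le k$ (up to isomorphism) satisfied by $(G,\bar g\,\bar c_i\bar c_{i+1})$, add a fresh copy of the pattern, gluing its distinguished tuple onto $\bar g'\bar d_i\bar d_{i+1}$. Extend $\tau$ to the copy by a homomorphism that witnesses satisfaction. This completes $\Pi$. Let $H':=H\cup\Pi$.

\setcounter{claim}{0}
\begin{claim}
$H'$ is a pure extension of $H$.
\end{claim}
\begin{pfclaim}
Let $\Pi_0\subseteq\Pi$ consist of $\bar g'$, the spine and finitely many of the copies. We decompose $\Pi_0$ without $\bar g'$ into consecutive blocks $0,\dots,t-1$. Block $i$ consists of an empty bag followed by decompositions of the fresh parts of the copies attached for $i$, with the spine elements of $\bar d_i\bar d_{i+1}$ added to all these bags. Every spine element occurs in an interval of blocks. So the pattern $(\Pi_0,\bar g')$ has width $\le k+2n$. By $\tau$ it is satisfied by $(G,\bar g)$, hence also by $(H,\bar g')$. The resulting homomorphism, together with the identity on $H$, maps $H\cup\Pi_0$ to $H$.
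\end{pfclaim}

By construction, $(H',\bar g'\bar d_i\bar d_{i+1})$ satisfies every pattern of width $\le k$ that $(G,\bar g\,\bar c_i\bar c_{i+1})$ satisfies. Conversely, let $(C,\bar c)$ have width $\le k$, and let $h:C\to H'$ send $\bar c$ to $\bar g'\bar d_i\bar d_{i+1}$. Put $C_0:=h^{-1}(H'\setminus\Pi)$. This set is disjoint from $\bar c$, and $h$ sends its neighbours outside $C_0$ into $\bar g'$.

Form a pattern with distinguished tuple $\bar g'$ and further elements $C_0$. It has the edges of $C$ that meet $C_0$, where each end $v\notin C_0$ is replaced by $h(v)$. Its width is at most $k$, and $(H,\bar g')$ satisfies it. Hence $(G,\bar g)$ satisfies it, say by $h_0$.

Now map $C$ to $G$ by $h_0$ on $C_0$ and by $\tau\circ h$ elsewhere. Edges that meet $C_0$ are preserved because $h_0$ and $\tau$ agree on $\bar g'$. All other edges are sent by $h$ to edges of $\Pi$, so they are preserved too. This homomorphism sends $\bar c$ to $\bar g\,\bar c_i\bar c_{i+1}$.
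\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pure}]
Build two $\omega$-chains of countable pure extensions by applying Lemma~\ref{l:step} on either side. Each stage gives rise to countably many requirements, so we can arrange that all are eventually treated. Let $G^*,H^*$ be the unions. Since patterns are finite, the unions are pure extensions of every stage. Thus the relations $\equiv_k$ between given tuples never change, and the back-and-forth property follows. Finally, every finite substructure of $G^*$ that contains $G$ retracts onto $G$. As $G$ is finite, K\"onig's lemma gives a retraction of $G^*$. The same applies to $H$.
\end{proof}

\subsection{Patterns over a witness}

Fix $(W,\lambda,L)$ and $B$ as in Definition~\ref{d:closed}. We take the nodes of $W$ as sorts, and write $\pi(v)$ for the sort of $v$. A structure $C$ is \emph{over $W$} if $\pi:C\to W$ preserves edges. In particular $W$ and its subtrees are over $W$, each node being its own sort. Put
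\[
f(0):=0,\qquad f(k+1):=|A|\cdot(f(k)+1)+1 .
\]
It is essential that $f$ does not depend on $W$.

\begin{theorem}\label{t:sub}
Suppose that \textbf{\textup{(lifts)}} holds for $r=f(k+1)$. Then there are a finite structure $H$ over $W$, an element $u\in H$ with $(W,\rt)\equiv_k(H,u)$, and sets $S(v)\subseteq L(\pi(v))$ for $v\in H$, such that $S(u)=B$ and
\begin{equation}\label{e:step}
\text{if $v\to_\ell v'$ and $b\in S(v)$, then $b\to_\ell b'$ for some $b'\in S(v')$.}\tag{$\dagger$}
\end{equation}
\end{theorem}

For $C$ over $W$ we define sets $\Lambda_C(v)$ by recursion from the leaves of $W$. A state $b$ is in $\Lambda_C(v)$ iff $b\in L(\pi(v))$ and for every edge $v\to_\ell v'$ there is $b'\in\Lambda_C(v')$ with $b\to_\ell b'$. For a subtree $U$ at $w$, the set $\Lambda_U(w)$ consists of the values at $w$ of the lifts of $U$. It can only shrink when $U$ grows.

\begin{lemma}\label{l:thin}
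Let $C$ be a finite structure over $W$ of width $\le k$, and let $v\in C$. Then there is a subtree $U$ at $\pi(v)$ of rank $\le f(k)$ with $\Lambda_U(\pi(v))\subseteq\Lambda_C(v)$.
\end{lemma}
\begin{proof}
We use induction on $k$; the case $k=0$ is vacuous. The \emph{cone} of an element is the substructure of the elements reachable from it, itself included. We may assume that $C$ is the cone of $v$. Let $Z$ consist of $\pi(v)$ and the sorts of the elements whose cone has width exactly $k$. Cones grow when we pass to a predecessor, so $Z$ is a subtree at $\pi(v)$.

\setcounter{claim}{0}
\begin{claim}
$Z$ has at most two leaves, and so has rank $\le1$.
\end{claim}
\begin{pfclaim}
Otherwise there are $v_1,v_2,v_3$ of pairwise incomparable sorts whose cones $C_1,C_2,C_3$ have width $k$. These cones are disjoint. Take a path decomposition of $C$ with bags of size $\le k$. For each $i$, some bag contains $k$ elements of $C_i$, and hence nothing else. Say the bag for $C_2$ lies between the other two. The union of $C_1$, $C_3$ and paths from $v$ to $v_1$ and $v_3$ is connected and meets both outer bags, so it meets the middle bag. But no element of this union has its sort at or below $\pi(v_2)$, a contradiction.
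\end{pfclaim}

Let $z\notin Z$ be a child of a node of $Z$. The elements of sort $z$ have cones of width $\le k-1$. For each state that is missing from $\Lambda_C(v')$ for some $v'$ of sort $z$, choose one such $v'$ and apply the induction hypothesis to its cone. Let $U_z$ be the union of the resulting subtrees, or $\{z\}$ if there are none. Then $\Lambda_{U_z}(z)\subseteq\Lambda_C(v')$ for \emph{every} $v'$ of sort $z$. By Lemma~\ref{l:rank}(c), $U_z$ has rank $<|A|(f(k-1)+1)$.

Let $U$ be the union of $Z$ and all the $U_z$. By Lemma~\ref{l:rank}(b) its rank is at most $f(k)$. We have $\Lambda_U(w)\subseteq\Lambda_C(v')$ for all $w\in Z$ and all $v'$ of sort $w$. This follows by induction from the leaves of $Z$, since $U$ contains every child of $w$ and the inclusion is already known for these children. Take $v'=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sub}]
The elements of $H$ are the pairs $(w,Y)$ with $Y\subseteq L(w)$. Such a pair has sort $w$, and $S(w,Y):=Y$. Put $(w,Y)\to_\ell(w',Y')$ iff $w\to_\ell w'$ and every member of $Y$ has an $\ell$-successor in $Y'$. Let $u:=(\rt,B)$. Then~\eqref{e:step} holds.

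Since $\pi:H\to W$ is a homomorphism, every pattern satisfied by $(H,u)$ is satisfied by $(W,\rt)$. Conversely, let $(W,\rt)$ satisfy a pattern $(C,c)$ of width $\le k$. Then $C$ is over $W$, it has width $\le k+1$, and $\pi(c)=\rt$. Lemma~\ref{l:thin} and \textbf{(lifts)} give $\Lambda_C(c)=B$. So $v\mapsto(\pi(v),\Lambda_C(v))$ is a homomorphism to $H$ that sends $c$ to $u$.
\end{proof}

\paragraph{Historical remarks and related results.}
Attaching free copies of positive patterns, so that negation comes under control, is the idea behind Rossman's equirank homomorphism preservation theorem~\cite{Ros08}. Theorem~\ref{t:pure} adapts it from tree-depth and single moves to pathwidth and the path moves of Gr\"adel's game for $\fotc$~\cite{Gra92}. For the link between pathwidth and linear recursion see~\cite{Dal05,LS22}. The claim in Lemma~\ref{l:thin} is the usual three-branch argument for pathwidth (cf.~\cite{EST94}), and $H$ is a variant of the power structure of Feder and Vardi~\cite{FV98}.

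\section{Expressiveness modulo bisimilarity}\label{s:bis}

\subsection{Transitive-closure logic on closed families}

We continue with a fixed rule system. For $\varphi(x)\in\fotc$, let $n\ge1$ bound the arities in $\varphi$, and let $d$ be its nesting depth of quantifiers and $\mathsf{TC}$-operators. Put $k:=2nd$ and $r(\varphi):=f(k+1)$.

\begin{theorem}\label{t:core}
Let $\varphi\in\fotc$ be bisimulation-invariant, and let $\F$ be $r(\varphi)$-closed. For every $B\in\F$ there are pointed models, one of each type $a\in B$, that all give $\varphi$ the same truth value.
\end{theorem}
\begin{proof}
Let $I:=\{(B,a)\mid B\in\F,\ a\in B\}$. For $i=(B,a)$, choose $(W_i,\lambda_i,L_i)$ as in Definition~\ref{d:closed}, and then $(H_i,u_i)$ and $S$ as in Theorem~\ref{t:sub}. Apply Theorem~\ref{t:pure} to $W_i$ and $H_i$, and call the extensions $G_i^+\supseteq W_i$ and $G_i^-\supseteq H_i$. Let $u_i^+$ be the root of $W_i$, and let $u_i^-:=u_i$. By purity,
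\[
(G_i^+,u_i^+)\equiv_k(G_i^-,u_i^-).
\]
The retractions show that both structures are over $W_i$. We extend $S$ to $G_i^-$ by composing with the retraction, which preserves~\eqref{e:step}. An element $v$ of $G_i^\pm$ receives the \emph{list} $L(v):=L_i(\pi(v))$ and the \emph{label} $\rho(v):=\lambda_i(\pi(v))$.

We need one more component $E$. Its elements are the pairs $(v,b)$ with $v\in\biguplus_iG_i^-$ and $b\in S(v)$. Such a pair has list $L(v)$ and label $\rho(v,b):=b$. Put $(v,b)\to_\ell(v',b')$ iff $v\to_\ell v'$ and $b\to_\ell b'$.

We define two models $\M^+$ and $\M^-$. The domain of $\M^\pm$ is
\[
E\uplus\biguplus_{i\in I}G_i^\pm ,
\]
and every point has the colour of the states in its list. The edges of the components are kept, and are called \emph{internal}. Let $z$ be a point with list $B$ and label $b$, so that $b\in B$. Its \emph{anchors} are the points
\[
u^\pm_{(B,b)}\qquad\text{and}\qquad (u^-_{(B,c)},b)\in E\quad\text{for } c\in B .
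\]
We add an edge $z\to_\ell z'$ whenever an anchor of $z$ has an internal $\ell$-edge to $z'$.

\setcounter{claim}{0}
\begin{claim}
In $\M^+$ we have $\rho=\tp$. In particular $u^+_{(B,a)}$ has type $a$.
\end{claim}
\begin{pfclaim}
The map $\rho$ preserves colours and internal edges, and every point has the same label as its anchors. So $\rho$ is a homomorphism to $\A$. Let $z$ have list $B$ and label $b$. Map the witness $W_{(B,b)}\subseteq G^+_{(B,b)}$ into $\M^+$ by sending the root to $z$ and fixing all other nodes. Since the root is an anchor of $z$, this is a homomorphism, and it respects labels. Now apply Lemma~\ref{l:types}.
\end{pfclaim}

\begin{claim}
For each $B\in\F$, the points $u^-_{(B,a)}$ with $a\in B$ are bisimilar in $\M^-$.
\end{claim}
\begin{pfclaim}
Let $\K$ be $\biguplus_iG_i^-$, coloured as before, with an additional edge $v\to_\ell v'$ whenever some $u^-_{(L(v),c)}$ with $c\in L(v)$ has an internal $\ell$-edge to $v'$. In $\K$ the points $u^-_{(B,a)}$, $a\in B$, have the same colour and the same $\ell$-successors for every $\ell$. It therefore suffices to show that the graph of the map $\eta:\M^-\to\K$, given by $\eta(v)=v$ and $\eta(v,b)=v$, is a bisimulation.

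By construction $\eta$ preserves colours and edges. For the back condition, let $z$ have list $B$ and label $b$, and let $\eta(z)=v\to_\ell v'$. Suppose first that this edge is internal. If $z=v$, then $z\to_\ell v'$. If $z=(v,b)$, then~\eqref{e:step} gives an $\ell$-successor $(v',b')$ of $z$. Otherwise there is an internal edge $u^-_{(B,c)}\to_\ell v'$ with $c\in B$. As $b\in B=S(u^-_{(B,c)})$, condition~\eqref{e:step} gives an internal edge from the anchor $(u^-_{(B,c)},b)$ to some $(v',b')$. Hence $z\to_\ell(v',b')$.
\end{pfclaim}

\begin{claim}
For every $i\in I$ we have $\M^+\models\varphi(u_i^+)$ iff $\M^-\models\varphi(u_i^-)$.
\end{claim}
\begin{pfclaim}
For tuples $\bar z$ in $\M^+$ and $\bar z'$ in $\M^-$ of equal length, write $\bar z\approx_m\bar z'$ if
\begin{itemize}[itemsep=0pt]
\item each position holds either the same element of $E$ on both sides, or elements of $G_i^+$ and $G_i^-$ for the same $i$; and
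\item $(G_i^+,u_i^+\bar z|_i)\equiv_m(G_i^-,u_i^-\bar z'|_i)$ for every $i$, where $|_i$ selects the entries in component $i$.
\end{itemize}
Related tuples agree on equalities, lists, labels and internal edges. They also agree on internal edges from anchors, because every anchor is in $E$ or is one of the $u_i^\pm$. So they satisfy the same atomic formulas.

Let $\bar z\approx_{m+2n}\bar z'$, and let $\bar c_0,\dots,\bar c_t$, with $t\geq1$, be tuples of length $\le n$ in $\M^+$. Apply Theorem~\ref{t:pure} in each component $i$ to the sequence $\bar c_0|_i,\dots,\bar c_t|_i$, and copy the entries from $E$. This gives $\bar d_0,\dots,\bar d_t$ in $\M^-$ with
\[
\bar z\,\bar c_j\bar c_{j+1}\approx_m\bar z'\bar d_j\bar d_{j+1}\qquad\text{for all } j<t.
\]
The same holds with the two models interchanged.

We show by induction that tuples related by $\approx_{2ne}$ agree on all formulas of depth $\le e$ and arity $\le n$. The Boolean cases are immediate. For an existential quantifier with witness $c$, use the sequence $c,c$. Suppose that a $\mathsf{TC}$-formula with body $\psi$ holds of $\bar z$. If its two argument tuples are equal, they are equal on the other side too. Otherwise take a $\psi$-path $\bar c_0,\dots,\bar c_t$ between them, and the answer $\bar d_0,\dots,\bar d_t$ above. By the induction hypothesis the answer is a $\psi$-path for the parameters $\bar z'$. It has the required ends, because $\bar c_0$ and $\bar c_t$ consist of entries of $\bar z$ and equalities are preserved. The other direction is symmetric. Since $u_i^+\approx_ku_i^-$, the claim follows.
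\end{pfclaim}

By Claim~2 and invariance, $\varphi$ has the same value at all $u^-_{(B,a)}$ with $a\in B$. By Claim~3 the same is true of the points $u^+_{(B,a)}$. By Claim~1 these points have the required types.
\end{proof}

\subsection{Separation and characterization}

Let $\chi_0,\chi_1$ be the properties of having a type in $A_0\subseteq A$ and in $A_1\subseteq A$, respectively. Call a list \emph{mixed} if it meets both $A_0$ and $A_1$.

\begin{proposition}\label{p:equiv}
The following are equivalent.
\begin{enumerate}[(a),itemsep=0pt]
\item Some formula of $\pdl$ separates $\chi_0$ from $\chi_1$.
\item Some bisimulation-invariant $\varphi\in\fotc$ separates $\chi_0$ from $\chi_1$.
\item For some $r$, no $r$-closed family contains a mixed list.
\end{enumerate}
Given the rule system, $A_0$, and $\varphi$ as in \textup{(b)}, a separator in $\pdl$ can be computed.
\end{proposition}
\begin{proof}
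The standard translation shows that (a) implies (b). By Theorem~\ref{t:core}, (b) implies (c) with $r=r(\varphi)$. Given $r$ as in (c), compute $\theta$ by Theorem~\ref{t:elim}. The formula $\bigvee_{a\in A_0}\theta_a$ holds wherever $\chi_0$ holds. If a disjunct $\theta_a$ held at a point of type $b\in A_1$, then $\{a,b\}$ would be a mixed list in the $r$-closed family $\F(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main}, \ref{t:tc1} and~\ref{t:sep}\textup{(i)}]
For Theorem~\ref{t:sep}(i), take the disjoint union of the rule systems that Lemma~\ref{l:rules} gives for $\chi_0$ and $\chi_1$, and apply Proposition~\ref{p:equiv}.

One direction of Theorem~\ref{t:main} follows from the embeddings of $\pdl$ in $\fotco$ and of $\fotco$ in $\wmso$. Conversely, by Lemma~\ref{l:rules} an invariant $\wmso$-property is defined by a predicate of a rule system. Let $A_0$ be the set of states containing this predicate, and let $A_1:=A\setminus A_0$. A separator is then the same thing as a definition of the property, so Proposition~\ref{p:equiv} turns a definition in $\fotc$ into one in $\pdl$.

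For Theorem~\ref{t:tc1}, translate $\varphi$ into $\wmso$ and compute the rule system and $A_0$ as above. Compute $\theta$ for $r=r(\varphi)$, and put $\varphi^\circ:=\bigvee_{a\in A_0}\theta_a$. This terminates on every input. If $\varphi$ is invariant then $\varphi\equiv\varphi^\circ$, as just shown. The converse holds because $\varphi^\circ$ is invariant.
\end{proof}

\subsection{Decidability}

\emph{Cost $\mso$} extends $\mso$ with atoms $|Y|\le N$, which may occur only positively. Here $N$ is a single numerical variable.

\begin{fact}[\cite{CL10}]\label{f:cost}
Given a sentence of cost $\mso$, it is decidable whether some value of $N$ makes it true in all finite trees over a given ranked alphabet.
\end{fact}

The first-child/next-sibling encoding extends this to finite unranked trees.

\begin{proof}[Proof of Theorem~\ref{t:sep}\textup{(ii)}]
There are finitely many families of lists, and $(r+1)$-closed families are $r$-closed. So condition (c) of Proposition~\ref{p:equiv} fails iff a single family with a mixed list is $r$-closed for all $r$. It suffices to decide, for given $\F$, $B\in\F$ and $a\in B$, whether the requirement of Definition~\ref{d:closed} can be met for every $r$.

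Let $\mathcal T$ be the set of labelled trees $(W,\lambda,L)$ such that $(W,\lambda)$ is a witness for $a$ and $L:W\to\F$ satisfies \textbf{(lists)}. Derivability is a monadic least fixpoint, so $\mathcal T$ is effectively definable in $\mso$. Consider the sentence
\begin{quote}
if the tree is in $\mathcal T$, then there are $b\in B$, a subtree $U$ at $\rt$ and a set $Z\subseteq U$ such that no lift of $U$ sends $\rt$ to $b$, every node has at most one child in $U\setminus Z$, and $|Y|\le N$ for every chain $Y\subseteq Z$.
\end{quote}
It belongs to cost $\mso$, and for a tree in $\mathcal T$ it says that \textbf{(lifts)} fails for $r=N$. So the requirement fails for some $r$ iff some value of $N$ makes the sentence true in all finite trees. This is decidable by Fact~\ref{f:cost}.
\end{proof}

\section{Finite models and trees}

In this section we prove Theorem~\ref{t:fin}. We use two actions $1,2$ and three colours $\sigma,g_0,g_1$. Arithmetic is in $\mathbb Z_2$.

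A pointed model is \emph{well-shaped} if every reachable point has one of these colours, and either has both a $1$-successor and a $2$-successor, or has colour $g_0$ or $g_1$ and no successor. For each reachable point $x$ we take unknowns $\alpha(x),\beta(x)$, and write $\val(x):=\alpha(x)+\beta(x)$. The following equations are imposed for all $1$-successors $y$ and $2$-successors $z$ of $x$.
\begin{enumerate}[(E1),itemsep=0pt]
\item If $x$ has colour $\sigma$: $\alpha(x)=\alpha(y)$, $\beta(y)=\alpha(z)$ and $\beta(z)=\beta(x)$.
\item If $x$ has colour $g_v$: $\alpha(x)=\val(y)+\val(z)$.
\end{enumerate}
In addition, for every $x$ of colour $g_v$ we impose
\begin{enumerate}[(E1),start=3]
\item $\beta(x)=\alpha(x)+v$, and $\alpha(x)=0$ if $x$ has no successor.
\end{enumerate}
A pointed model is \emph{good} if it is well-shaped, it has finite height (the paths from its point have bounded length), and the equations are solvable. The solution is then unique, since it is determined from the leaves upwards. By induction on height, goodness and the values of $\alpha$ and $\beta$ are bisimulation-invariant.

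\begin{lemma}\label{l:gamma}
Some $\gamma(x)\in\fotco$ defines goodness over finite models and over pointed models of finite height.
\end{lemma}
\begin{proof}
We relativize to the points reachable from $x$. The formula states that there is no cycle and that the model is well-shaped. In the models considered this guarantees finite height. It remains to express solvability.

View the equations with two unknowns in (E1) and (E3) as undirected edges between unknowns, with weights in $\mathbb Z_2$. Walks in this graph are described by a four-state automaton, which remembers the accumulated weight and whether the current unknown is $\alpha$ or $\beta$. Its transitions are definable binary relations on points. By Kleene's theorem, the existence of a walk of given weight between two given unknowns is definable in $\fotco$.

By induction on height, there is a walk from $\alpha(y)$ to $\beta(y)$ for every $y$. Put $\val^*(y):=1$ if some such walk has weight $1$, and $\val^*(y):=0$ otherwise. Every solution of (E1) and (E3) satisfies $\val=\val^*$. So we may replace $\val$ by $\val^*$ in (E2), after which (E2) only sets unknowns to definable constants. The resulting system is solvable iff no closed walk has weight $1$ and every walk, possibly empty, from an unknown set to $c$ to an unknown set to $c'$ has weight $c+c'$. Both conditions are expressible in $\fotco$.
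\end{proof}

\begin{lemma}\label{l:notpdl}
No formula of $\pdl$ defines goodness over finite trees.
\end{lemma}
\begin{proof}
We define equivalences $\sim_k$ on nonempty finite sets of finite trees, identifying a tree with its singleton. Two sets are $\sim_0$-equivalent if the same colours occur at their roots. They are $\sim_{k+1}$-equivalent if the paths from their roots spell the same set of words, where each edge is recorded by its action and each node by the $\sim_k$-class of the tree rooted at it. Each equivalence refines the previous one. By induction on formulas, every formula of $\pdl$ is invariant on trees under some $\sim_k$.

Write $o(Y,Z)$ for the tree whose root has colour $o$, with $1$-children $Y$ and $2$-children $Z$. By induction on $k$, if $Y\sim_kY'$ and $Z\sim_kZ'$ then $o(Y,Z)\sim_ko(Y',Z')$.

A \emph{quadruple} $T$ consists of nonempty finite sets $T_{i,v}$ ($i,v\in\mathbb Z_2$) of good trees with $\alpha=i$ and $\val=v$ at the root. It is \emph{$k$-uniform} if its four sets are $\sim_k$-equivalent. From $T$ we obtain two new quadruples:
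\[
\mathsf G(T)_{i,v}:=\{g_v(T_{0,c},T_{0,c+i})\mid c\in\mathbb Z_2\},\qquad
\mathsf S(T)_{i,v}:=\{\sigma(T_{i,c},T_{i+c,v+c})\mid c\in\mathbb Z_2\}.
\]
A first quadruple is obtained from the definition of $\mathsf G$, with the leaf of colour $g_c$ in place of $T_{0,c}$. Every quadruple $\mathsf S(T)$ is $0$-uniform.

Let $T$ be $k$-uniform. Then $T':=\mathsf G(T)$ satisfies
\begin{equation}\label{e:half}
T'_{0,v}\sim_{k+1}T'_{1,v}\qquad\text{for } v\in\mathbb Z_2.\tag{$\ddagger$}
\end{equation}
Indeed, all trees in these two sets are $\sim_k$-equivalent, and in each set both $T_{0,0}$ and $T_{0,1}$ occur under each action. The operation $\mathsf S$ preserves~\eqref{e:half}.

Suppose next that a quadruple $T''$ satisfies~\eqref{e:half} and is $j$-uniform, with $j\le k$. All trees in $\mathsf S(T'')$ are $\sim_j$-equivalent. In each of its four sets, under each action, there occur one set of $T''$ with $\val=0$ and one with $\val=1$. By~\eqref{e:half}, their first indices do not matter up to $\sim_{j+1}$. So $\mathsf S(T'')$ is $(j+1)$-uniform.

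It follows that $\mathsf S^{k+2}(\mathsf G(T))$ is $(k+1)$-uniform. Hence for every $k$ there is a $k$-uniform quadruple $T$. The trees $\sigma(T_{0,0},T_{0,0})$ and $\sigma(T_{0,0},T_{1,0})$ are then $\sim_k$-equivalent, and only the first is good.
\end{proof}

For the last part we use the construction behind $\pdl\equiv\wcl/\bis$, which is not affected by the gap in~\cite{Car15a}. The $\omega$-unravelling of a pointed model is its tree unravelling with $\omega$ copies of each successor at every step.

\begin{fact}[\cite{Car15a,Car15b}]\label{f:wcl}
For every $\chi\in\wcl$ there is a formula of $\pdl$ that holds in a pointed model iff $\chi$ holds in its $\omega$-unravelling.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{t:fin}]
Parts (i) and (ii) follow from Lemmas~\ref{l:gamma} and~\ref{l:notpdl}. The $\omega$-unravelling of a finite tree has finite height, so it satisfies $\gamma$ iff the tree is good. If $\gamma$ were equivalent on trees to a formula of $\wcl$, Fact~\ref{f:wcl} would contradict Lemma~\ref{l:notpdl}.
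\end{proof}

\paragraph{Historical remarks and related results.}
The walk from $\alpha(y)$ to $\beta(y)$ is the depth-first traversal familiar from tree-walking automata, whose relation to $\fotco$ is studied in~\cite{tCS10}. The equations (E1) keep its result correct when points have several predecessors. The proof of Lemma~\ref{l:notpdl} is in the style of Boja\'nczyk's confusion arguments for chain logic~\cite{Boj04}.

\section{Conclusions and open problems}

We have shown that, modulo bisimilarity, $\pdl$ is the common part of $\fotc$ and $\wmso$, and hence that $\pdl\equiv\fotco/\bis$. Both results follow from a description of $\pdl$-separability by closed families, which also yields decidability. The second fails when invariance is assumed only over finite models.

\paragraph{Open questions.}
\begin{itemize}
\item \emph{The full $\mu$-calculus.} Does Theorem~\ref{t:main} hold with $\mso$ in place of $\wmso$? This amounts to asking whether every formula of $\muml$ that is expressible in $\fotc$ is expressible in $\muc$. Similarly, by Theorem~\ref{t:sep}(ii), a decision procedure for $\muc$-definability inside $\muml$ would give one for $\pdl$-definability.
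\item \emph{Finite models.} By~\cite{CDK25}, the fragment of $\fotco$ that is invariant over finite models lies inside $\muml$. Does it have a natural syntax?
\item \emph{Complexity.} What is the complexity of $\pdl$-separability for $\muc$, and how large must separators be?
\end{itemize}

\end{document}
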